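# Locally Private Learning of Halfspaces Has Cubic Sample Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halfspaces are known to be learnable under local differential privacy (LDP) from polynomially many users, but the degree of the polynomial was unknown. We show that learning a margin-$\gamma$ halfspace in $\mathbb R^d$ to error $\alpha$ with $\epsilon$-LDP takes
$$\Theta\!\left(\frac{d^3\log(1/\gamma)}{\alpha^2\epsilon^2}\right)$$
users, for all margins from a fixed power of $\alpha\epsilon/d$ down to $2^{-2^d}$. The upper bound is a polynomial-time proper learner in which every user sends a single bit. The lower bound holds for improper, computationally unbounded learners with unlimited interaction. Thus a problem that a trusted curator solves with $\tilde O(d)$ examples requires $\tilde\Omega(d^3)$ examples without one. The same bounds hold for convex feasibility problems in the local model.

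## 1 Introduction and Related Work

Learning a halfspace is among the most basic tasks in machine learning. We receive examples $(x,y)\in(\mathbb R^d\setminus\{0\})\times\{\pm1\}$ from an unknown distribution $\mathcal D$ of *margin* $\gamma$, meaning that some unit vector $w^*$ satisfies $y\langle w^*,x\rangle\ge\gamma\|x\|$ almost surely. We must output a classifier whose error on $\mathcal D$ is at most $\alpha$. Nothing else is assumed about $\mathcal D$. We are interested in small margins, where $\log(1/\gamma)$ plays the role of the bit complexity of the problem.

With a trusted curator, differential privacy adds little to the cost of this task. The exponential mechanism over a net of the sphere uses $O(d\log(1/\gamma)/(\alpha\epsilon))$ examples [16], and polynomial-time algorithms with a logarithmic dependence on the margin are also known [15, 11]. In the *local model* there is no curator. Each user holds one example and randomizes her own messages.

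Kasiviswanathan et al. [16] showed that local learning is polynomially equivalent to statistical query (SQ) learning. The rescaled Perceptron of Dunagan and Vempala [10] can be run with SQs [1], so $\mathrm{poly}(d,\log\frac1\gamma,\frac1\alpha,\frac1\epsilon)$ users suffice. Later work showed that this requires interaction [6, 5]. But the equivalence loses polynomial factors in both directions, and so it does not tell us how many users an interactive learner needs. The standard lower bounds for the local model [8, 9] show that privacy multiplies the sample size of high-dimensional estimation by about $d/\epsilon^2$. For a class with $d$ parameters this suggests an answer near $d^2$. To our knowledge, neither a super-quadratic lower bound nor a cubic upper bound was known.

**Our Contribution and Organization.** We determine the number of users up to a constant factor.

**Theorem 1.1.** *Let $d\ge3000$, $\alpha\le1/16$, $\epsilon\le1$ and $2^{-2^d}\le\gamma\le(\alpha\epsilon/d)^{28}$. The least number of users with which an $\epsilon$-LDP protocol can learn every margin-$\gamma$ distribution on $\mathbb R^d$ to error $\alpha$, with probability $2/3$, is $\Theta\big(d^3\log(1/\gamma)/(\alpha\epsilon)^2\big)$.*

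The upper bound (Theorem 4.3) also holds for all larger margins, and the lower bound (Theorem 5.1) for all smaller ones. We do not settle the complexity for margins above $(\alpha\epsilon/d)^{28}$.

After the preliminaries of Section 2, Section 3 gives a variant of the ellipsoid method [19] that takes very small steps. Its center moves toward the mean of the misclassified examples, and its shape contracts along their second moment. The quadratic form defining the ellipsoid changes almost linearly in these two statistics, so very noisy unbiased estimates of them are enough. Section 4 obtains such an estimate from one private bit.

Averaging misclassified examples goes back to [4, 2], and rescaling by a second-moment matrix appears in [13]. Like Mahpud and Sheffet [17] for the minimum enclosing ball, we analyze a noisy step toward the violating points through conditions on its mean and its second moment. Our randomizer is a public-coin form of the hemisphere mechanism of [8].

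Section 5 proves the lower bound. The hard examples lie very close to the graph of a random linear map $A$, and the label is determined by the tiny offset from this graph. The proof has three steps.

1. A message can sense the offset in a direction $v$ only if it has a noticeable Fourier coefficient at the frequency $(A^{\top}v,v)$.
2. A successful learner must hit such frequencies for $\Omega(d)$ independent directions, which requires $\Omega(d^2\log\frac1\gamma)$ bits of information about $A$.
3. After conditioning on a small hidden sample, each user supplies only $O(\epsilon^2/d)$ bits.

So although the halfspace has $d$ parameters, a local learner must pay for $\Omega(d^2)$ parameters of the marginal distribution.

**Comparison with the SQ Baseline.** Simulating $q$ queries of tolerance $\rho$ takes $\tilde O(q/(\rho\epsilon)^2)$ users [16]. The SQ Perceptron of Feldman, Guzmán and Vempala [12] needs tolerance proportional to $\gamma$, so its cost is polynomial in $1/\gamma$. Their center-of-gravity method for bounded convex objectives avoids any such dependence. However, it makes $\tilde O(d^2)$ queries of tolerance $\Omega(\alpha/d)$ to reach accuracy $\alpha$, and simulating these takes $\tilde O(d^4/(\alpha\epsilon)^2)$ users. Our algorithm never estimates any of its cuts accurately.

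## 2 Preliminaries

**Notation.** We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\Pi_U$ for the orthogonal projection onto a subspace $U$. Let $\mathcal V$ be the Euclidean space of pairs $(u,M)$ with $u\in\mathbb R^d$ and $M$ a symmetric $d\times d$ matrix. Its dimension is $D=d(d+3)/2\le2d^2$. An example *violates* $w$ if $y\langle w,x\rangle\le0$, and $\mathrm{err}(w)$ is the probability of this under $\mathcal D$. We write $\mathbb T=\mathbb R/2\pi\mathbb Z$. Constants are not optimized.

**Standard Inequalities.** We use $e^z\le1+z+z^2$ for $|z|\le1$, and $\ln(1+z)\ge z-z^2$ for $z\ge-2/3$. We also use three known facts.

- **(F1)** Bernstein's inequality [3, Ch. 11]: a finite sum $\phi(t)=\sum_jc_je^{\mathrm i\omega_jt}$ with real frequencies $|\omega_j|\le\Omega$ satisfies $\sup_{\mathbb R}|\phi'|\le\Omega\sup_{\mathbb R}|\phi|$.
- **(F2)** [7, Lemma 2.2]: if $\theta$ is a uniform unit vector in $\mathbb R^m$, $k<m$ and $b>1$, then $\Pr[\theta_1^2+\dots+\theta_k^2\ge bk/m]\le\exp\big(\frac k2(1-b+\ln b)\big)$.
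- **(F3)** By data processing, any distributions $P,P'$ and event $\mathcal E$ satisfy $P(\mathcal E)\ln\frac1{P'(\mathcal E)}\le\mathrm{KL}(P\|P')+\ln2$.

**Local Differential Privacy.** We use the fully interactive model [14]. A protocol for $n$ users runs for an arbitrary finite number $N$ of rounds. In each round, the public coins and the past messages determine a user. She sends a message from a countable set, which may depend on the past, on her input and on her private coins. A user may speak many times. Let $\tau_t$ denote the first $t$ messages, and let $\tau=\tau_N$. The protocol is *$\epsilon$-LDP* if, for every value of the public coins, changing one input changes the probability of each transcript by a factor of at most $e^\epsilon$. Its output is a function of $\tau$ and the public coins. Throughout, $\epsilon\le1$.

We need the usual factorization of transcripts (see [14, 9]). Fix the public coins. Let $q_i(\tau_t,x)$ be the probability that user $i$, holding $x$, sends the messages attributed to her in $\tau_t$. Then $\Pr[\tau_t\mid x_1,\dots,x_n]=\prod_iq_i(\tau_t,x_i)$. Fix an input $o$, and let $\nu$ be the law of the transcript when all users hold $o$. For $\nu(\tau_t)>0$ put $f_{i,t}(x)=q_i(\tau_t,x)/q_i(\tau_t,o)$. For independent inputs $x_i\sim\mathcal D_i$,
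$$\Pr[\tau_t]=\nu(\tau_t)\prod_{i=1}^n\mathbb E_{\mathcal D_i}[f_{i,t}].\tag{1}$$
We have $f_{i,0}\equiv1$, and in each round only the speaker's factor changes. Privacy gives
$$f_{i,t}(x)\le e^\epsilon f_{i,t}(x')\ \text{ for all }x,x',\qquad\text{and so}\qquad e^{-1}\le f_{i,t}\le e.\tag{2}$$

## 3 A Non-Private Ellipsoid Method with Noisy Steps

In this section we give the optimization method, with no reference to privacy. It maintains an ellipsoid $E_t=\{c_t+B_tp:\|p\|\le1\}$. Given the current pair $(c,B)$, we associate with each example the unit vector $u=yB^\top x/\|B^\top x\|$ and the element
$$V(x,y)=\begin{cases}(u,uu^\top)&\text{if $(x,y)$ violates $c$,}\\(0,0)&\text{otherwise}\end{cases}$$
of $\mathcal V$. For $\sigma\ge1$, a *$\sigma$-estimator* receives $(c,B)$ and returns a random $\hat V=(\hat u,\hat M)\in\mathcal V$ such that, conditioned on the past,
$$\text{(i) }\ \mathbb E\hat V=\mathbb E_{\mathcal D}V,\qquad\text{(ii) }\ \mathbb E\langle\hat V,Z\rangle^2\le\sigma^2\|Z\|^2\ \text{ for all }Z\in\mathcal V,\qquad\text{(iii) }\ \|\hat V\|\le2\sigma d.$$

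> **Algorithm 1: Small-Step Ellipsoid**
>
> **Input:** parameters $\alpha,\beta,\gamma\in(0,1)$ and a $\sigma$-estimator.
>
> 1. Set $\Gamma=\ln\frac4\gamma$, $\ \lambda=d+2\ln\frac{14\Gamma}\beta$, $\ \eta=\frac{\alpha}{640\sigma^2d\lambda}$, $\ \kappa=\frac{\alpha\eta}{32d}$ and $T=\lceil\Gamma/\kappa\rceil$.
> 2. Set $c_0=0$ and $B_0=4I$.
> 3. For $t=0,\dots,T-1$:
>    - Obtain $(\hat u_t,\hat M_t)$ from the estimator at $(c_t,B_t)$, and set $H_t=I+\eta\hat M_t$.
>    - Set $c_{t+1}=c_t+\frac\eta2B_tH_t^{-1}\hat u_t$ and $B_{t+1}=(1-\kappa)^{-1/2}B_tH_t^{-1/2}$.
> 4. Return $c_0,\dots,c_{T-1}$.

By (iii) we always have
$$\eta\|\hat V\|\le\frac1{320\lambda},\tag{3}$$
so $H_t\succeq I/2$ and the updates are well defined.

**Theorem 3.1.** *If $\mathcal D$ has margin $\gamma$, then with probability at least $1-\beta/2$ we have $\frac1T\sum_{t<T}\mathrm{err}(c_t)\le\alpha/4$.*

The main step is to show that the noise does not push good classifiers out of the ellipsoid.

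**Lemma 3.2.** *Let $\|w\|\le2$, and suppose that $y\langle w,x\rangle\ge0$ almost surely. Then the probability that $w\notin E_t$ for some $t\le T$ is at most $(\Gamma+2)e^{-3\lambda/4}$.*

*Proof of Theorem 3.1.* Lemma 3.2 applies to the $2d$ points $w^*\pm\gamma e_j$. Suppose that all of them lie in $E_T$. Then $\|B_T^{-1}e_j\|\le1/\gamma$ for every $j$, and Hadamard's inequality gives $|\det B_T|\ge\gamma^d$. Hence
$$2d\Gamma\ \ge\ 2\ln\frac{|\det B_0|}{|\det B_T|}=\sum_{t<T}\big(\ln\det H_t+d\ln(1-\kappa)\big)\ \ge\ \sum_{t<T}\big(\eta\,\mathrm{tr}\,\hat M_t-4\eta^2\sigma^2d^2-2d\kappa\big).$$
Both $4\eta^2\sigma^2d^2$ and $2d\kappa$ are at most $\alpha\eta/16$. Also $2d\Gamma\le2d\kappa T=\alpha\eta T/16$. Therefore
$$\sum_{t<T}\mathrm{tr}\,\hat M_t\le\frac{3\alpha T}{16}.\tag{4}$$

Conditioned on the past, $\mathrm{tr}\,\hat M_t$ has mean $\mathrm{err}(c_t)$, second moment at most $\sigma^2d$, and absolute value at most $2\sigma d^{3/2}$. Put $s=\lambda\eta/d=\alpha/(640\sigma^2d^2)$. Then $s|\mathrm{tr}\,\hat M_t|\le1$, so
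$$\mathbb E\big[e^{-s\,\mathrm{tr}\,\hat M_t}\mid\text{past}\big]\le\exp\big(-s\,\mathrm{err}(c_t)+s^2\sigma^2d\big)\le\exp\big(-s\,\mathrm{err}(c_t)+s\alpha/32\big).$$
It follows that $\exp\big(s\sum_{t<T}(\mathrm{err}(c_t)-\mathrm{tr}\,\hat M_t-\alpha/32)\big)$ has expectation at most 1. Since $s\alpha T/32=\lambda\kappa T\ge\lambda$, Markov's inequality gives
$$\sum_{t<T}\mathrm{err}(c_t)\le\sum_{t<T}\mathrm{tr}\,\hat M_t+\frac{\alpha T}{16}$$
except with probability $e^{-\lambda}$. Together with (4), this is the required bound. The total failure probability is at most
$$2d(\Gamma+2)e^{-3\lambda/4}+e^{-\lambda}\le7d\Gamma e^{-3\lambda/4}\le\beta/2.\qquad\square$$

It remains to prove Lemma 3.2. Fix $w$ as in the lemma and write $p_t=B_t^{-1}(w-c_t)$, so that $w\in E_t$ exactly when $\|p_t\|\le1$.

**Claim 3.3.** *If $\|p_t\|\le1$, then $\mathbb E[\,p_t^\top\hat M_tp_t-\langle\hat u_t,p_t\rangle\mid\text{past}\,]\le0$.*

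*Proof.* An example that violates $c_t$ has $\langle u,p_t\rangle=y\langle x,w-c_t\rangle/\|B_t^\top x\|\ge0$. Also $\langle u,p_t\rangle\le1$. Hence $\langle u,p_t\rangle^2-\langle u,p_t\rangle\le0$, and the claim follows from (i). $\square$

*Proof of Lemma 3.2.* Condition on a past with $\|p_t\|\le1$, and drop the index $t$. The update gives $p_{t+1}=(1-\kappa)^{1/2}H^{1/2}(p-\frac\eta2H^{-1}\hat u)$. Since $H^{-1}\preceq2I$,
$$\|p_{t+1}\|^2\le(1-\kappa)\big(\|p\|^2+X\big),\qquad\text{where}\quad X=\eta\big\langle\hat V,(-p,pp^\top)\big\rangle+\frac{\eta^2}2\|\hat u\|^2.$$
We have $\|(-p,pp^\top)\|^2\le2$, so (3) gives $|X|\le1/\lambda$. By (ii), $\mathbb E\|\hat u\|^2\le\sigma^2d$. Claim 3.3 then gives $\mathbb EX\le\eta^2\sigma^2d/2$. By (ii) and (3),
$$\mathbb EX^2\le4\eta^2\sigma^2+\frac{\eta^2\sigma^2d}{2(320\lambda)^2}\le4.5\,\eta^2\sigma^2.$$
As $\lambda\ge d$, we obtain
$$\mathbb Ee^{\lambda X}\le1+\lambda\,\mathbb EX+\lambda^2\,\mathbb EX^2\le\exp(5\lambda^2\eta^2\sigma^2)=e^{\lambda\kappa/4}.$$
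By Jensen's inequality and then the convexity of the exponential,
$$\mathbb Ee^{\lambda\|p_{t+1}\|^2}\le e^{(1-\kappa)\lambda\|p\|^2+\kappa\lambda/4}\le e^{\lambda\|p\|^2}+\kappa e^{\lambda/4}.$$

Stop the process at the first time that $\|p_t\|>1$, or at time $T$. Since $\|p_0\|^2\le1/4$, the stopped value of $e^{\lambda\|p_t\|^2}$ has expectation at most $(1+\kappa T)e^{\lambda/4}\le(\Gamma+2)e^{\lambda/4}$. This value exceeds $e^\lambda$ whenever $w$ leaves the ellipsoid, so Markov's inequality completes the proof. $\square$

## 4 A Locally Private Learner for Halfspaces

We now build a $\sigma$-estimator from one bit sent by one user. Let $G$ be a uniform unit vector in $\mathcal V$, and let $\mu=\mathbb E|\langle G,Z\rangle|$ for any fixed unit vector $Z$. Writing a standard Gaussian vector as its norm times $G$ shows that $\mu\ge\sqrt{2/(\pi D)}$. For $b\in\{-1,0,1\}$, let $\mathrm{RR}(b)$ be a random sign with mean $\epsilon b/3$.

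> **Algorithm 2: LDP Halfspace Learner**
>
> **Input:** parameters $\alpha,\beta,\gamma\in(0,1)$ and $\epsilon\in(0,1]$.
>
> 1. Run Algorithm 1 with $\sigma^2=30/\epsilon^2$, answering each call to the estimator as follows.
>    - Publish $(c_t,B_t)$ and a fresh uniform unit vector $G\in\mathcal V$.
>    - A new user, holding $(x,y)$, sends $z=\mathrm{RR}(\mathrm{sign}\langle G,V(x,y)\rangle)$, where $\mathrm{sign}(0)=0$.
>    - Return $\hat V=\frac{3\sqrt2}{\epsilon\mu}\,zG$.
> 2. Draw $R=\lceil\log_2(4/\beta)\rceil$ candidates independently and uniformly from $c_0,\dots,c_{T-1}$.
> 3. For each candidate $c$, ask $n_0=\lceil288\ln(8R/\beta)/(\alpha\epsilon)^2\rceil$ new users to send $\mathrm{RR}(\mathbf 1[(x,y)\text{ violates }c])$.
> 4. Output the candidate with the smallest average reply.

### 4.1 Privacy Analysis

**Lemma 4.1.** *Algorithm 2 is $\epsilon$-LDP.*

*Proof.* Each user speaks once. Whatever her input, each of her two possible messages has probability in $[\frac12(1-\frac\epsilon3),\frac12(1+\frac\epsilon3)]$. The ratio of these endpoints is at most $1+\epsilon\le e^\epsilon$. $\square$

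### 4.2 Utility Analysis

**Lemma 4.2.** *Step 1 implements a $\sigma$-estimator with $\sigma^2=30/\epsilon^2$.*

*Proof.* By rotation invariance, $\mathbb E_G[\mathrm{sign}\langle G,V\rangle\,G]=\mu V/\|V\|$ for $V\neq0$. Every nonzero $V(x,y)$ has norm $\sqrt2$, which gives (i). Next,
$$\|\hat V\|^2=\frac{18}{(\epsilon\mu)^2}\le\frac{9\pi D}{\epsilon^2}\le\sigma^2D,$$
which gives (iii). Finally, $z^2=1$ and $\mathbb E\langle G,Z\rangle^2=\|Z\|^2/D$, which gives (ii). $\square$

**Theorem 4.3.** *If $\mathcal D$ has margin $\gamma$, then with probability at least $1-\beta$ Algorithm 2 outputs $c$ with $\mathrm{err}(c)\le\alpha$. With $\Gamma=\ln(4/\gamma)$, the number of users is*
$$O\!\left(\frac{d^2\,\Gamma\,\big(d+\log(\Gamma/\beta)\big)+\log^2(2/\beta)}{\alpha^2\epsilon^2}\right).$$
*For $\beta=1/3$ and $\gamma\ge2^{-2^d}$, this is $O\big(d^3\,\Gamma/(\alpha\epsilon)^2\big)$.*

*Proof.* By Theorem 3.1 and Lemma 4.2, with probability at least $1-\beta/2$, half of the centers or more have error at most $\alpha/2$. Step 2 then picks one of these, except with probability $2^{-R}\le\beta/4$. By Hoeffding's inequality, except with probability $\beta/4$, the average reply for every candidate $c$ is within $\alpha\epsilon/12$ of $\epsilon\,\mathrm{err}(c)/3$. In that case the output has error at most $\alpha/2+2\cdot\alpha/4=\alpha$. The number of users is $T+Rn_0$. $\square$

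The analysis is unchanged if $H_t^{-1/2}$ is replaced by $C^{-\top}$, where $H_t=CC^\top$ is the Cholesky factorization. So the algorithm needs $O(d^3)$ real arithmetic operations per user.

### 4.3 Application: Convex Feasibility

Suppose that each user holds a convex set $K\subseteq\mathbb R^d$, drawn independently from a common distribution and given by a separation oracle. A linear constraint is the basic example.

**Corollary 4.4.** *Suppose that almost every $K$ contains the closed ball of radius $\gamma$ around a fixed point of norm at most 1. Then an $\epsilon$-LDP protocol with the number of users in Theorem 4.3 finds, with probability at least $1-\beta$, a point $c$ with $\Pr_K[c\notin K]\le\alpha$.*

*Proof.* Say that $K$ violates $c$ if $c\notin K$. In that case the user has a vector $a\ne0$ with $\langle a,w-c\rangle\ge0$ for all $w\in K$, and she uses it in place of $yx$. The analysis needs this inequality only in Claim 3.3, and only for $2d$ points $w$ of the common ball. $\square$

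Learning with margin $2\gamma$ is the special case $K=\{w:y\langle w,x\rangle>0\}$. So the lower bound of the next section applies to this problem too.

## 5 A Matching Lower Bound

**Theorem 5.1.** *Let $d\ge3000$, $\alpha\le1/16$, $\epsilon\le1$ and $\gamma\le(\alpha\epsilon/d)^{28}$. Suppose that, on every margin-$\gamma$ distribution, an $\epsilon$-LDP protocol with $n$ users outputs with probability at least $2/3$ a classifier $h:\mathbb R^d\to\{\pm1\}$ of error at most $\alpha$. Then $n=\Omega\big(d^3\log(1/\gamma)/(\alpha\epsilon)^2\big)$.*

We reduce from the following estimation problem. Let $k\ge1$ be an integer, $m=100k$ and $L\ge m^2$. Draw a matrix $A\in\mathbb R^{m\times28m}$ with independent $\mathcal N(0,L^{-2})$ entries, and an independent uniform unit vector $\theta\in\mathbb R^m$. The users hold independent samples from the law $\mathcal P_{A,\theta}$ of
$$\big(g,\ \ Ag+L^{-4}\omega+L^{-5}\xi\bmod2\pi\big)\in\mathbb R^{28m}\times\mathbb T^m.$$
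Here $g,\omega,\xi$ are independent. The vectors $g$ and $\xi$ are standard Gaussian, and $\omega$ is a standard Gaussian conditioned on $\langle\theta,\omega\rangle>0$.

The next lemma says that $\theta$ is hard to recover from the transcript, even for a decoder who is told $A$ afterwards.

**Lemma 5.2.** *Consider an $\epsilon$-LDP protocol for this problem with $n\le\min\{L,\ m^3\ln L/(4000\epsilon^2)\}$ users. Every unit vector $\hat\theta$ computed from $A$, the transcript and the public coins satisfies $\Pr[\langle\hat\theta,\theta\rangle\ge\frac12]\le\frac17$.*

*Proof of Theorem 5.1.* Put $k=\lfloor(d-1)/2900\rfloor$, so that $29m<d\le60m$. Put $L=\gamma^{-1/7}\ge(d/(\alpha\epsilon))^4$ and $\epsilon'=16\alpha\epsilon\le1$. It suffices to derive a contradiction from
$$n\le\frac{m^3\ln L}{4000\,\epsilon'^2}.$$
This assumption implies $n\le L^{3/4}\ln L/4000\le L/100$.

*The protocol.* A user holding $(g,z)$ represents $z$ in $[-\pi,\pi)^m$ and pads $(g,z)$ with zeros to a vector $a\in\mathbb R^d$. With probability $8\alpha$ she runs the learner on the example $(ya,y)$, where $y$ is a uniform sign. Otherwise she runs it on the dummy example $(e_d,1)$.

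Her factor in the transcript probability becomes $(1-8\alpha)\,q_i(\tau,(e_d,1))+8\alpha\,\mathbb E_y\,q_i(\tau,(ya,y))$. All values of $q_i(\tau,\cdot)$ are within a factor $e^\epsilon$ of each other. So changing her input changes the new factor by at most $1+8\alpha(e^\epsilon-1)\le e^{\epsilon'}$, and the new protocol is $\epsilon'$-LDP.

*The margin.* By Markov's inequality, $\|A\|^2\le1/L$ except with probability $d^2/L\le0.01$. Fix such an $A$ and any $\theta$. Let $\tilde z=Ag+L^{-4}\omega+L^{-5}\xi$ be the value before reduction modulo $2\pi$, and put
$$\tilde a=(g,\tilde z,0,\dots,0),\qquad w=(-A^\top\theta,\theta,0,\dots,0,1).$$
Then $\|w\|\le\sqrt3$ and $\langle w,\tilde a\rangle=L^{-4}|Z_1|+L^{-5}Z_2$ in distribution, for independent standard normals $Z_1,Z_2$. Call a draw *bad* if one of the following holds.

- $\langle w,\tilde a\rangle<L^{-5}$. This has probability at most $\Pr[|Z_1|\le(1+|Z_2|)/L]\le2/L$.
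- $\|\tilde z\|\ge\pi$. This has probability at most $1/L$, since $\mathbb E\|\tilde z\|^2\le2/L$.
- $\|\tilde a\|>L$. This has probability at most $d/L^2\le1/L$.

A draw that is not bad has $a=\tilde a$ and $\langle w,a\rangle\ge L^{-7}\|w\|\|a\|$. So replacing every bad draw by the dummy example gives a distribution $\mathcal D$ of margin $\gamma$. The examples given to the learner coincide with $n$ samples from $\mathcal D$, except with probability $4n/L\le0.04$. Overall, with probability at least $2/3-0.05>1/2$, the output $h$ has error at most $\alpha$ on $\mathcal D$.

*Decoding.* The vectors $g'=yg$, $\omega'=y\omega$ and $\xi'=y\xi$ are independent standard Gaussians, and $y=\mathrm{sign}\langle\theta,\omega'\rangle$. For a unit vector $\vartheta$, define
$$\ell(\vartheta)=\Pr_{g',\omega',\xi'}\big[h(g',\,Ag'+L^{-4}\omega'+L^{-5}\xi',\,0,\dots,0)\ne\mathrm{sign}\langle\vartheta,\omega'\rangle\big].$$
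This continuous function is determined by $A$ and $h$. Let $\hat\theta$ minimize it.

If $h$ has error at most $\alpha$ on $\mathcal D$, then $\ell(\hat\theta)\le\ell(\theta)\le\frac18+\frac4L\le\frac16$. The signs of $\langle\hat\theta,\omega'\rangle$ and $\langle\theta,\omega'\rangle$ then differ with probability at most $1/3$, so the angle between $\hat\theta$ and $\theta$ is at most $\pi/3$. Thus $\langle\hat\theta,\theta\rangle\ge\frac12$ with probability more than $1/2$. This contradicts Lemma 5.2 applied with $\epsilon'$. $\square$

The rest of the section proves Lemma 5.2. We assume its hypotheses and, by averaging, fix the public coins.

### 5.1 Resonant Frequencies

For a bounded function $f$ on $\mathbb R^{28m}\times\mathbb T^m$, and for $\zeta\in\mathbb R^{28m}$ and $v\in\mathbb Z^m$, define
$$\hat f(\zeta,v)=\mathbb E\big[f(g,z)\,e^{\mathrm i\langle\zeta,g\rangle-\mathrm i\langle v,z\rangle}\big],$$
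where $g$ is standard Gaussian and $z$ is independent and uniform on $\mathbb T^m$. Let $\Lambda=\{v\in\mathbb Z^m:\|v\|_\infty\le L^6\}$, so that $|\Lambda|\le L^{7m}$. Given $A$, call $v\in\Lambda$ *resonant* for $f$ if
$$|\hat f(A^\top v,v)|\ge L^{-9m}.$$

**Claim 5.3.** *Let $e^{-1}\le f\le e$, and suppose that every resonant $v$ is within distance $L^2$ of a subspace $U\subseteq\mathbb R^m$. If unit vectors $\theta,\vartheta$ satisfy $\Pi_U\theta=\Pi_U\vartheta$, then*
$$\mathbb E_{\mathcal P_{A,\theta}}[f]\le(1+1/L)\,\mathbb E_{\mathcal P_{A,\vartheta}}[f].$$

*Proof.* For $s\in\mathbb R^m$ let $F(s)=\mathbb E_{g,\xi}\,f(g,Ag+s+L^{-5}\xi)$. Expanding the periodized Gaussian density in its Fourier series gives the absolutely convergent sum
$$F(s)=\sum_{v\in\mathbb Z^m}\hat f(A^\top v,v)\,e^{-\|v\|^2/(2L^{10})}\,e^{\mathrm i\langle v,s\rangle}.$$
Every $v\notin\Lambda$ has $\|v\|^2\ge L^{12}$. Using $L\ge m^2\ge10^4$, these terms contribute at most
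$$e\cdot e^{-L^2/4}\sum_{v\in\mathbb Z^m}e^{-\|v\|^2/(4L^{10})}\le e\cdot e^{-L^2/4}L^{6m}\le L^{-2}.$$
The non-resonant $v\in\Lambda$ contribute at most $L^{7m}L^{-9m}\le L^{-2}$. So the sum $F_0$ of the resonant terms satisfies $|F-F_0|\le2L^{-2}$ everywhere, and in particular $|F_0|\le3$.

Along any unit-speed line orthogonal to $U$, the function $F_0$ has frequencies in $[-L^2,L^2]$. By (F1), it is $3L^2$-Lipschitz along that line. Hence
$$\big|F(L^{-4}\omega)-F(L^{-4}\Pi_U\omega)\big|\le(4+3\|\omega\|)L^{-2}.$$
Some orthogonal map fixes $U$ pointwise and takes $\theta$ to $\vartheta$. So $\Pi_U\omega$ has the same law under both parameters. Since $\mathbb E\|\omega\|\le\sqrt m$, the two expectations of $f$ differ by at most $2(4+3\sqrt m)L^{-2}\le1/(eL)$. Both are at least $1/e$, and the claim follows. $\square$

We now record the directions that the protocol has exposed. Let $U_0=\{0\}$. After round $t$, start from $U=U_{t-1}$. As long as some $v$ is resonant for some $f_{i,t}$ and lies at distance more than $L^2$ from $U$, add the lexicographically first such $v$ to $U$ and take the span. Call the result $U_t$.

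The subspace $U_t$ depends only on $A$ and $\tau_t$, and Claim 5.3 applies to it and to each $f_{i,t}$. This includes $t=0$, since only $v=0$ is resonant for a constant function.

### 5.2 Recovering $\theta$ Requires Many Directions

**Claim 5.4.** $\Pr\big[\dim U_N<k\text{ and }\langle\hat\theta,\theta\rangle\ge\frac12\big]\le e^{-7k}$.

*Proof.* Fix $A$, and let $P_\vartheta$ be the law of the transcript when the inputs come from $\mathcal P_{A,\vartheta}$. We compare the real experiment with a simulated one. In the simulation $\theta$ is again uniform. After round $t$, the simulator picks by a fixed rule a unit vector $\vartheta_t$ that depends only on $U_t$ and $\Pi_{U_t}\theta$, and that satisfies $\Pi_{U_t}\vartheta_t=\Pi_{U_t}\theta$. It draws the next message from $P_{\vartheta_t}(\cdot\mid\tau_t)$. The simulated transcript has law
$$Q_\theta(\tau)=\prod_{t=0}^{N-1}\frac{P_{\vartheta_t}(\tau_{t+1})}{P_{\vartheta_t}(\tau_t)}.$$

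Consider a transcript with $\dim U_N<k$. The times $0,\dots,N-1$ split into at most $k$ intervals $\{a,\dots,b-1\}$ on which $U_t$ is constant. On such an interval $\vartheta_t$ equals a fixed $\vartheta$. The interval contributes the factor $\rho_b/\rho_a$ to $P_\theta(\tau)/Q_\theta(\tau)$, where by (1)
$$\rho_t=\frac{P_\theta(\tau_t)}{P_\vartheta(\tau_t)}=\prod_{i=1}^n\frac{\mathbb E_{\mathcal P_{A,\theta}}[f_{i,t}]}{\mathbb E_{\mathcal P_{A,\vartheta}}[f_{i,t}]}.$$
For $a\le t<b$, Claim 5.3 places each of these $n\le L$ factors between $(1+1/L)^{-1}$ and $1+1/L$. In particular $\rho_a\ge1/e$. From time $b-1$ to time $b$ only one factor changes, and by (2) its new value is at most $e$. So $\rho_b\le e^2$. Multiplying over the intervals gives
$$P_\theta(\tau)\le e^{3k}\,Q_\theta(\tau).\tag{5}$$

The simulator accesses $\theta$ only through its inner products with adaptively chosen orthonormal vectors, namely a growing basis of $U_t$. Stop it once it has made $k$ such queries. If it finishes with $\dim U_N<k$, let it make further orthonormal queries, $k$ in total, so that their span contains $\hat\theta$.

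Given the answers so far, the component of $\theta$ orthogonal to the queried vectors is uniform on a sphere. By induction, the $k$ answers are distributed as the first $k$ coordinates of a uniform unit vector. On the event in the claim, their squares sum to at least $\frac14=25k/m$. By (F2), this has probability at most $e^{-10k}$ in the simulation. Now apply (5). $\square$

### 5.3 Exposing Many Directions Requires Many Users

We bound the information about $A$ after conditioning on extra samples that the protocol never sees. This is in the spirit of pinning arguments, in which a few revealed observations weaken the correlations of a posterior [18].

**Claim 5.5.** $\Pr[\dim U_N\ge k]\le0.12$.

*Proof.* Draw $m$ further samples from $\mathcal P_{A,\theta}$, independently of the protocol, using triples $(g^j,\omega^j,\xi^j)$. Let
$$Y=\big(\theta,\ (g^j,\omega^j,\xi^j,Ag^j)_{j\le m}\big).$$
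Then $Y$ determines the empirical distribution $\hat{\mathcal P}$ of the extra samples. Let $P$ be the real joint law of $(A,Y,\tau)$. Let $P'$ be the law in which $(A,Y)$ is drawn as before, but the users' inputs are drawn independently from $\hat{\mathcal P}$. Under $P'$, the transcript is independent of $A$ given $Y$.

*Step 1: the divergence between $P$ and $P'$.* By (1),
$$\mathrm{KL}(P\|P')=\sum_{i=1}^n\mathbb E_P[-\ln(1+\delta_i)],\qquad\text{where}\quad\delta_i=\frac{\mathbb E_{\hat{\mathcal P}}[f_{i,N}]}{\mathbb E_{\mathcal P_{A,\theta}}[f_{i,N}]}-1.$$
Under $P$ and given $(A,\theta,\tau)$, the extra samples are still independent draws from $\mathcal P_{A,\theta}$. So $\delta_i$ is an average of $m$ independent mean-zero variables. By (2), each of them lies in $[e^{-\epsilon}-1,e^\epsilon-1]$. Thus $\delta_i\ge-2/3$ and $\mathbb E\delta_i^2\le4\epsilon^2/m$. Using $-\ln(1+\delta_i)\le-\delta_i+\delta_i^2$ and the assumed bound on $n$,
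$$\mathrm{KL}(P\|P')\le\frac{4n\epsilon^2}m\le\frac{km\ln L}{10}.\tag{6}$$

*Step 2: large Fourier coefficients occupy little volume.* Let $W$ be the orthogonal complement of $g^1,\dots,g^m$ in $\mathbb R^{28m}$. Almost surely it has dimension $r=27m$. For each $v$ write $A^\top v=b_v+\Pi_WA^\top v$. The vector $b_v$ is determined by $Y$. Define
$$R_v=\Big\{\zeta\in W:\ \max_{i,t}|\hat f_{i,t}(b_v+\zeta,v)|\ge L^{-9m}\Big\},\qquad S=\sum_{v\in\Lambda}\mathrm{vol}_r(R_v).$$
These depend only on $(Y,\tau)$.

Let $|f|\le e$, and let $\varphi$ be the standard Gaussian density on $W$. Integrating out $z$ and $\Pi_{W^\perp}g$ shows that $\zeta\mapsto\hat f(b_v+\zeta,v)$ is the Fourier transform on $W$ of a function bounded by $e\varphi$. By Plancherel's theorem,
$$\int_W|\hat f(b_v+\zeta,v)|^2\,d\zeta\le e^2(2\pi)^r\int_W\varphi^2=e^2\pi^{r/2}.\tag{7}$$

Now fix $(A,Y)$. Let $P^{(i)}$ be the law of the transcript when user $i$ holds $o$ and the other users draw from $\mathcal P_{A,\theta}$. By (1), $f_{i,t}(x)$ is the likelihood ratio of $\tau_t$ between user $i$ holding $x$ and holding $o$. So it is a bounded martingale in $t$ under $P^{(i)}$, and by linearity so is each of its Fourier coefficients. By (1) and (2), the real law of the transcript is at most $e\,P^{(i)}$. Doob's maximal inequality therefore gives, for each $\zeta\in W$,
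$$P\Big[\max_t|\hat f_{i,t}(b_v+\zeta,v)|\ge L^{-9m}\ \Big|\ A,Y\Big]\le e\,L^{18m}\ \mathbb E_{P^{(i)}}|\hat f_{i,N}(b_v+\zeta,v)|^2.$$
Integrate over $\zeta$ using (7), and sum over $i$ and $v$. This yields $\mathbb E_PS\le e^3nL^{25m}\pi^{r/2}$. Put $S_0=L^{26m}\pi^{r/2}$. Since $n\le L$, Markov's inequality gives
$$P[S>S_0]\le0.01.\tag{8}$$

*Step 3: many resonances are very unlikely under $P'$.* Let $\mathcal E$ be the event that $S\le S_0$ and $\dim U_N\ge k$. On $\mathcal E$ there are $v_1,\dots,v_k\in\Lambda$, each at distance more than $L^2$ from the span of its predecessors, such that $\Pi_WA^\top v_j\in R_{v_j}$ for all $j$.

Work under $P'$, and condition on $(Y,\tau)$ with $S\le S_0$. The sets $R_v$ are now fixed. The restriction of $A$ to $W$, written in an orthonormal basis, still has independent $\mathcal N(0,L^{-2})$ entries.

Fix a tuple $v_1,\dots,v_k$ with the stated distances. Given $\Pi_WA^\top v_1,\dots,\Pi_WA^\top v_{j-1}$, the vector $\Pi_WA^\top v_j$ is a spherical Gaussian on $W$ with variance at least $L^{-2}L^4=L^2$ per coordinate. Its density is at most $(2\pi L^2)^{-r/2}$. A union bound over all tuples gives
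$$P'[\mathcal E\mid Y,\tau]\le\sum_{v_1,\dots,v_k\in\Lambda}\ \prod_{j=1}^k\frac{\mathrm{vol}_r(R_{v_j})}{(2\pi L^2)^{r/2}}\le\left(\frac{S_0}{(2\pi L^2)^{r/2}}\right)^k\le L^{-km}.$$
So $P'(\mathcal E)\le L^{-km}$. By (F3) and (6),
$$P(\mathcal E)\le\frac1{10}+\frac{\ln2}{km\ln L}\le0.11.$$
Adding (8) proves the claim. $\square$

*Proof of Lemma 5.2.* By Claims 5.4 and 5.5, the probability is at most $e^{-7}+0.12<1/7$. $\square$

This completes the proof of Theorem 5.1. Together with Theorem 4.3, it proves Theorem 1.1.

The lower bound does not depend on the examples having infinite precision. Scale each example to norm $X$ and round it to the integer grid $\{-X,\dots,X\}^d$. A distribution of margin $\sqrt d/X$ remains linearly separable. So, for $d,\alpha,\epsilon$ as in Theorem 5.1 and $X\ge(d/(\alpha\epsilon))^{29}$, learning halfspaces over this grid takes $\Omega(d^3\log X/(\alpha\epsilon)^2)$ users.

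## 6 Discussion and Open Problems

For small margins, our bounds show that improper hypotheses, unbounded computation, long messages and repeated access to users together save at most a constant factor over a one-bit ellipsoid method.

The main remaining question concerns larger margins. The exponent 28 comes from generous choices of scales and can likely be reduced. Still, the cubic bound must fail for large $\gamma$, since random projections make the sample complexity independent of $d$. We do not know the exact trade-off in between.

A second question concerns rounds. Algorithm 2 updates its ellipsoid after every user, and we do not know how few rounds suffice for the optimal number of users.

Finally, halfspaces over the Boolean cube can have margin as small as $2^{-\Theta(d\log d)}$. There Theorem 4.3 gives $O(d^4\log d)$ users for constant $\alpha$ and $\epsilon$. Our hard distribution is not supported on the cube, and the right exponent for that domain is open.
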